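\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Ricci-flat metrics with full holonomy]{Ricci-flat metrics with full holonomy and arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C29. Secondary 53C25, 53C50, 57R19}

\begin{document}

\begin{abstract}
We study the topology of closed Ricci-flat manifolds of indefinite signature with irreducible holonomy. We prove that, for all $p\geq 7$ and $q\geq 25$, every finitely presented group is the fundamental group of a closed manifold with a real analytic, geodesically complete, Ricci-flat metric whose holonomy group is $SO_0(p,q)$. In larger signatures the homotopy type can be prescribed up to any given degree. In particular, there are simply connected examples which are not formal, and examples of arbitrarily high connectivity. These results follow from an existence theorem for all principal torus bundles of rank at least $13n+6$ over all closed $n$-manifolds.
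\end{abstract}

\maketitle

\section{Introduction}

Berger's classification \cite{Berger} divides the irreducible Ricci-flat metrics into two classes. The first consists of the metrics with special holonomy, such as $SU(p,q)$, $G_2$ or $G^*_{2(2)}$, for which the Einstein equation follows from a first order system. The second consists of the metrics whose restricted holonomy is the whole group $SO_0(p,q)$, together with their holomorphic analogues. In Riemannian signature the first class contains many closed manifolds \cite{Joyce}. Whether the second contains any is a classical question \cite{Besse} which, as far as we know, is still open.

The topology of a closed Riemannian Ricci-flat manifold is very restricted. Its fundamental group is virtually abelian, and it is finite when the restricted holonomy is irreducible and non-trivial \cite{CG,FW}. Fino and Luj\'an \cite{FL} showed that this fails in indefinite signature, by constructing a compact nilmanifold with holonomy $G^*_{2(2)}$. Many other nilmanifolds carry indefinite Ricci-flat metrics, see for instance \cite{CBR}. These examples are aspherical and have nilpotent fundamental group. They leave open whether an irreducible Ricci-flat metric of indefinite signature imposes any restriction on the fundamental group of a closed manifold.

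Here we show that it imposes none. We prove in Theorem \ref{topology} that, for all $p\geq7$ and $q\geq25$, \emph{every finitely presented group is the fundamental group of a closed manifold with a real analytic, geodesically complete, Ricci-flat metric with holonomy $SO_0(p,q)$}. More generally, if $p\geq 2j+5$ and $q\geq 6j+19$, such a manifold can be chosen with a $(j+1)$-connected map to any given finite connected complex. Both statements are deduced from Theorem \ref{main}: \emph{the total space of any principal $T^k$-bundle over any closed connected $n$-manifold, $n\geq 1$, carries a complete analytic Ricci-flat metric with restricted holonomy $SO_0(p,q)$, whenever}
$$p+q=n+k,\qquad p\geq 3n+1,\qquad q\geq 11n+5.$$
Since the metrics are analytic, their holonomy algebra is $\mathfrak{so}(p,q)$ on every open subset.

The examples of \cite{FL} are not formal, because their fundamental group is nilpotent and not abelian. Simply connected non-formal Riemannian manifolds with holonomy $G_2$ and $Spin(7)$ have since been found, see \cite{MM} and \cite{Baz}. Theorem \ref{topology} shows that in indefinite signature every non-trivial Massey product of a finite simply connected complex occurs on a closed simply connected Ricci-flat manifold with full holonomy. It also gives examples whose Betti numbers vanish from degree $1$ up to any given degree, whereas a closed Riemannian manifold with holonomy $SU(r)$, $Sp(r)$, $G_2$ or $Spin(7)$ and dimension at least four has $b_4\neq0$.

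The construction has two steps. We first write down an explicit metric on a torus bundle for which all covectors coming from the base are null, and whose Ricci tensor comes from the base. We then add further torus directions, with a flat metric which varies over the base. Most components of the Einstein equation now hold identically, however the bundle is twisted, and the remaining ones form an isometric immersion problem. The freedom to twist the bundle is what allows us to remove the fibre from the fundamental group.

Several ingredients come from earlier work. Metrics for which the covectors of a base are null go back to the Riemann extensions of Patterson and Walker \cite{PW}, and torus actions with degenerate orbits on simply connected manifolds appear in D'Ambra's work on isometry groups \cite{DA}. Wang and Ziller \cite{WZ} used torus bundles to construct Riemannian Einstein metrics of positive scalar curvature. The immersion problem is solved with theorems of Nash, Kuiper and Gromov, after writing a symmetric tensor as a difference of two metrics as in \cite{Clarke,Greene}. Our method does not reach small index. For rigidity results in the homogeneous Lorentzian case see \cite{Lor}.

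\section{Preliminaries}

A metric of signature $(p,q)$ has $p$ negative and $q$ positive directions. We write $\la\cdot,\cdot\ra$ for the Euclidean product, and we identify bivectors with skew endomorphisms. Analytic means real analytic. Pullbacks by bundle projections are usually omitted from the notation.

Every closed manifold has an analytic structure and an analytic embedding in Euclidean space, and analytic maps and tensor fields are dense among smooth ones \cite{Grauert}. Approximating a classifying map, we may therefore assume that a principal torus bundle over a closed manifold is analytic. Analytic connections on it are then dense among smooth ones.

The holonomy algebras $\mathfrak{hol}_z\subset\mathfrak{so}(T_zM)$ of a connected manifold form a parallel subbundle, which is spanned by the parallel transports of the curvature endomorphisms \cite{AS}. Hence the condition $\mathfrak{hol}=\mathfrak{so}(p,q)$ is open in the $C^2$ topology on metrics, since it amounts to the linear independence of finitely many such endomorphisms. We shall also use that a Killing field $X$ satisfies
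\begin{equation}\label{killing}
2g(\nabla_vX,\cdot)=i_v\,dX^\flat,\qquad \delta\, dX^\flat=2\,\Ric(X,\cdot).
\end{equation}

Let $M\to M_1$ be a principal $T^s$-bundle with connection form $\theta$ and curvature $F=d\theta$. Let $g_1$ be a metric on $M_1$, and let $G$ be a map from $M_1$ to the symmetric $s\times s$ matrices, with constant non-zero determinant. We define a symmetric $2$-tensor by
$$E(G)(v,v)=\tfrac14\,\tr\big((G^{-1}dG(v))^2\big).$$
With Latin indices for vertical and Greek indices for horizontal directions, the Ricci tensor of $g=g_1+\la\theta,G\theta\ra$ is given by
\begin{equation}\label{KK}
\begin{aligned}
\Ric_{ab}&=-\tfrac12G_{ac}\nabla^\mu(G^{-1}\partial_\mu G)^c{}_b+\tfrac14G_{ac}G_{bd}F^c_{\mu\nu}F^{d\,\mu\nu},\\
\Ric_{a\mu}&=\tfrac12\nabla^\nu(G_{ab}F^b_{\mu\nu}),\\
\Ric_{\mu\nu}&=\Ric(g_1)_{\mu\nu}-E(G)_{\mu\nu}-\tfrac12G_{ab}F^a_{\mu\rho}F^b_{\nu}{}^{\rho},
\end{aligned}
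\end{equation}
where derivatives and contractions refer to $g_1$. These are the usual Kaluza--Klein formulas \cite[Section 4]{Lott}. They are rational identities in the $2$-jets of the data, so they hold in every signature.

\subsection{Isometric immersions}

A smooth map $f:(C,h)\to(C',h')$ between Riemannian manifolds is \emph{strictly short} if $h-f^*h'$ is positive definite. In the next two statements $C$ is closed and has dimension $d$.

\begin{theorem}[Nash--Kuiper; see {\cite[2.4.9]{Gromov}}]\label{NK}
If $\dim C'>d$, every strictly short immersion $C\to C'$ is a uniform limit of isometric immersions of class $C^1$.
\end{theorem}

\begin{theorem}[{\cite[3.1.7]{Gromov}}]\label{NG}
If $(C,h)$ and $(C',h')$ are analytic and $\dim C'\geq\frac12(d+2)(d+3)$, every strictly short map $C\to C'$ is a uniform limit of analytic isometric immersions.
\end{theorem}

Theorem \ref{NG} is Gromov's refinement of the embedding theorems of Nash \cite{Nash1,Nash2}. We also recall Hirsch's theorem \cite{Hirsch}: if the sum of $TC$ and some vector bundle is trivial of rank $e>d$, then $C$ immerses in $\R^e$.

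\section{Ricci-flat metrics with full holonomy on torus bundles}

\begin{definition}
Let $\pi:M\to C$ be a principal torus bundle. A metric on $M$ is \emph{coisotropic over $C$} if it is invariant under the torus and the distribution $N=(\pi^*T^*C)^\sharp$ is totally null.
\end{definition}

The distribution $N$ is the orthogonal complement of the fibres, so the condition says that $N$ is tangent to the fibres.

\begin{lemma}\label{coclosed}
Consider a principal torus bundle with any invariant metric. Let $\beta$ be an invariant differential form such that $i_{\nabla f}\beta=0$ for every function $f$ on the base. Then $\delta\beta=0$.
\end{lemma}

\begin{proof}
Use coordinates $(c^i,t^a)$ given by a local trivialization. Up to sign, $\delta\beta$ has components $|\det g|^{-1/2}\partial_\mu(|\det g|^{1/2}\beta^{\mu\cdots})$. The terms in which $\mu$ corresponds to some $c^i$ vanish by hypothesis. The others vanish because nothing depends on $t$.
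\end{proof}

\begin{proposition}\label{reduction}
Let $g_1$ be a metric on $M_1$ which is coisotropic over $C$. Suppose that the $T^s$-bundle $M\to M_1$, its connection $\theta$ and the map $G$ are pulled back from $C$, and that $\det G$ is a non-zero constant. Then $g=g_1+\la\theta,G\theta\ra$ is coisotropic over $C$, and
$$\Ric(g)=\Ric(g_1)-E(G).$$
In particular, $\Ric(g)$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
The metrics $g$ and $g_1$ give the same products to covectors pulled back from $M_1$, which proves the first claim. The entries of $G^{-1}dG$ and of $GF$ are forms pulled back from $C$. Since $N$ is tangent to the fibres of $M_1\to C$, they are coclosed by Lemma \ref{coclosed}. The terms of \eqref{KK} which are quadratic in $F$ vanish because $N$ is totally null.
\end{proof}

\begin{proposition}\label{complete}
A metric which is coisotropic over a closed manifold $C$ is geodesically complete.
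\end{proposition}

\begin{proof}
Let $(\lambda_i,\mu_a)$ be the momenta conjugate to $(c^i,t^a)$. Since $g^{ij}=0$, the geodesic Hamiltonian is
$$H=g^{ia}(c)\lambda_i\mu_a+\tfrac12g^{ab}(c)\mu_a\mu_b .$$
Along a geodesic the $\mu_a$ are constant. They are the products of the velocity with the fundamental fields, so they do not depend on the trivialization. The equation $\dot c^i=g^{ia}(c)\mu_a$ thus shows that the projection of the geodesic is an integral curve of a vector field defined on all of $C$.

If the geodesic is defined on a bounded interval, its projection therefore extends smoothly to the endpoints. In a trivialization around an endpoint, $\lambda$ satisfies an inhomogeneous linear equation with bounded coefficients. So the velocity stays in a compact set, and the geodesic extends.
\end{proof}

By Proposition \ref{reduction}, we need a coisotropic metric whose Ricci tensor comes from $C$, and we need to write that tensor as $E(G)$. We begin with the second problem. A matrix-valued map $G$ is called \emph{full} if there is no constant vector $c\neq0$ for which $Gc$ is constant. A block diagonal sum of full maps is full, and $E$ is additive on such sums.

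\begin{lemma}\label{fibre}
Let $C$ be a closed connected analytic manifold of dimension $d\geq1$ which immerses in $\R^e$, with $e>d$. For every analytic symmetric $2$-tensor $\tau$ on $C$ there is a full analytic map $G_0$ from $C$ to the symmetric matrices of signature $(1,e+d+3)$ and determinant $-1$ such that $E(G_0)=\tau$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric $h$ with $\tau+2h>0$. Shrinking an immersion in $\R^e$ and using a chart of the unit sphere, we get a strictly short immersion $(C,h)\to S^e$. After a small perturbation its image spans $\R^{e+1}$. Apply Theorem \ref{NK}, and approximate the result in the $C^1$ topology by an analytic map $u:C\to S^e$. We may arrange that the image of $u$ still spans $\R^{e+1}$ and that
$$h_1=\tau+2\la du,du\ra$$
is positive definite.

The matrix $G_1=1-2uu^T$ has signature $(1,e)$ and determinant $-1$. Moreover
$$G_1^{-1}dG_1=2(u\,du^T-du\,u^T),\qquad E(G_1)=-2\la du,du\ra .$$
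If $G_1c$ is constant, then so is $\la u,c\ra u$. As the image of $u$ spans $\R^{e+1}$, this constant is zero and $c=0$. Hence $G_1$ is full.

Let $\mathcal P$ be the space of positive definite matrices of size $d+3$ and determinant $1$, with the analytic Riemannian metric $\frac14\tr((S^{-1}dS)^2)$. Its dimension is $\frac12(d+3)(d+4)-1\geq\frac12(d+2)(d+3)$. Take a non-constant function $f$ on $C$ and an invertible traceless diagonal matrix $K$. For small $\epsilon>0$ the map $\exp(\epsilon fK):(C,h_1)\to\mathcal P$ is strictly short, and it takes two values whose difference is invertible. Theorem \ref{NG} gives an analytic map $G_2:C\to\mathcal P$ with $E(G_2)=h_1$ which also takes two values whose difference is invertible. Then $G_2$ is full, and we set $G_0=G_1\oplus G_2$.
\end{proof}

We turn to the first problem. Let $B$ be a closed connected analytic manifold of dimension $n\geq1$. Consider an analytic immersion $x:B\to\R^m$, with $m>n$, and an analytic map $A:B\to\mathrm{Hom}(\R^l,\R^m)$ such that $AA^T$ is the orthogonal projection onto the normal space of $x$. Then
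$$Q=A^TA,\qquad P=1-Q$$
are orthogonal projections of $\R^l$. We have $AP=0$, and $A$ maps $\mathrm{im}\,Q$ isometrically onto the normal space. For $a\in\R^m$ we denote by $a^\top\in TB$ its tangential part. We call $(x,A)$ \emph{regular} at a point if, as $v$ runs through the tangent space at that point and $b$ through $\R^l$,
\begin{enumerate}
\item[(a)] the vectors $dQ(v)b$ span $\R^l$;
\item[(b)] the vectors $(dA(v)b)^\top$ span the tangent space.
\end{enumerate}
Both conditions are open. Since $Ab$ is a normal field, (b) holds whenever some shape operator of $x$ is invertible.

\begin{lemma}\label{data}
There is a pair $(x,A)$, regular at some point, with $m=l=2n$. If $B$ is stably parallelizable, there is also one with $m=n+1$ and $l=2$.
\end{lemma}

\begin{proof}
Take an immersion in $\R^{2n}$ and fix a point. We ask that the second fundamental form at that point span the normal space, and that some shape operator be invertible. This is a Zariski open condition on the second fundamental form, and it holds for $t\mapsto(t_1,\dots,t_n,t_1^2,\dots,t_n^2)$ at $0$. So it holds for a suitable analytic perturbation $x$. Let $A=Q$ be the normal projection. Up to sign, $dQ(v)$ acts on tangent vectors by the second fundamental form and on normal vectors by the shape operators. Hence (a) and (b) hold.

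If $B$ is stably parallelizable, Hirsch's theorem gives an immersion in $\R^{n+1}$, which we take analytic, with a unit normal field $\nu$. Its shape operator is invertible at a point farthest from the origin. Choose an analytic function $f$ with $df\neq0$ at that point, and put $Ab=(b_1\cos f+b_2\sin f)\nu$. Then $dQ(v)$ is invertible whenever $df(v)\neq0$.
\end{proof}

Fix such a pair. Let $M_1\to B$ be any principal bundle with group $T^m\times T^l\times T^l$, and let $(\eta,\xi,\zeta)$ be a connection form. We denote the fundamental fields of the three factors by $Y_a$, $W_b$, $Z_b$, where $a\in\R^m$ and $b\in\R^l$. We use the same notation when $a$ and $b$ are functions on $B$, and we identify vectors on $B$ with their horizontal lifts. Let $C$ be the quotient of $M_1$ by the first two factors. It is a $T^l$-bundle over $B$ with connection form $\zeta$, and it has dimension $d=n+l$. Define
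\begin{equation}\label{g1}
g_1=2\la\eta,dx+A\zeta\ra+2\la\xi,P\zeta\ra+\la\xi,Q\xi\ra .
\end{equation}

\begin{proposition}\label{first}
The tensor $g_1$ is a metric of signature $(n+l,m+l)$, coisotropic over $C$. Its Ricci tensor is the pullback of a tensor $\sigma$ on $C$. If $B$ is orientable, then $g_1$ is space and time orientable.
\end{proposition}

\begin{proof}
The map $(\eta,\,dx+A\zeta,\,P\xi,\,P\zeta,\,Q\xi)$ is an isomorphism
$$TM_1\to\R^m\oplus\R^m\oplus\mathrm{im}\,P\oplus\mathrm{im}\,P\oplus\mathrm{im}\,Q .$$
So $g_1$ is non-degenerate. A maximal negative subbundle is isomorphic to $\R^m\oplus\mathrm{im}\,P$, and a maximal positive one to $\R^m\oplus\R^l$. Since $\mathrm{im}\,Q$ is isomorphic to the normal bundle of $x$, this gives the signature and the orientability.

From \eqref{g1} we read
\begin{equation}\label{flat}
Y_a^\flat=\la a,dx+A\zeta\ra,\quad W_b^\flat=\la b,P\zeta+Q\xi\ra,\quad Z_b^\flat=\la Ab,\eta\ra+\la Pb,\xi\ra,
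\end{equation}
and $v^\flat=\la dx(v),\eta\ra$ for horizontal $v$. It follows that
\begin{equation}\label{sharp}
\begin{aligned}
\la a,dx\ra^\sharp&=Y_{dx(a^\top)},&\qquad \la b,\zeta\ra^\sharp&=Y_{Ab}+W_{Pb},\\
\la b,\xi\ra^\sharp&=W_{Qb}+Z_{Pb},&\qquad \la a,\eta\ra^\sharp&=a^\top+Z_{A^Ta}.
\end{aligned}
\end{equation}
The components of $dx$ and $\zeta$ span $T^*C$. Therefore
\begin{equation}\label{N}
N=\mathrm{span}\{Y_a,\,W_{Pb}: a\in\R^m,\ b\in\R^l\},
\end{equation}
which is totally null.

Let $X$ be $Y_a$ or $W_b$, with $a$ and $b$ constant. For every constant $a'$ we have $X^\flat(Y_{a'})=0$ and $\mathcal L_{Y_{a'}}X^\flat=0$, so $i_{Y_{a'}}dX^\flat=0$. By \eqref{sharp}, the gradient of a function on $B$ is a combination of the fields $Y_{a'}$. Lemma \ref{coclosed}, applied now to the bundle $M_1\to B$, gives $\delta\,dX^\flat=0$. Thus $\Ric(X,\cdot)=0$ by \eqref{killing}. The Ricci tensor is also invariant, so it descends to $C$.
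\end{proof}

In a Riemann extension the distribution $N$ is parallel, and the holonomy is reducible. The next lemma shows that \eqref{g1} behaves in the opposite way. Let $U\subset B$ be a small coordinate ball on which $(x,A)$ is regular, with closure contained in a larger coordinate ball. Let $O\subset M_1$ be its preimage.

\begin{lemma}\label{span}
There are an analytic connection $(\eta,\xi,\zeta)$, a point $o\in O$ and finitely many paths $\gamma_i$ in $O$, from points $z_i$ to $o$, such that the parallel transports of the spaces $N_{z_i}$ along the $\gamma_i$ span $T_oM_1$.
\end{lemma}

\begin{proof}
Start with a smooth connection which is flat over $U$. We check in the Appendix that $TO$ is then the only parallel distribution on $O$ containing $N$. The parallel transports of $N$ along all paths in $O$ span such a distribution, so finitely many of them span $T_oM_1$. By \eqref{N}, $N$ does not depend on the connection. Hence the same paths work for every connection which is sufficiently $C^1$-close, and we choose an analytic one.
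\end{proof}

\begin{theorem}\label{main}
Let $M\to B$ be a principal torus bundle over a closed connected manifold of dimension $n\geq1$, and let $p+q=\dim M$. Assume one of the following:
\begin{enumerate}
\item[(i)] $p\geq3n+1$ and $q\geq11n+5$;
\item[(ii)] $B$ is stably parallelizable, $p\geq n+3$ and $q\geq3n+13$.
\end{enumerate}
Then $M$ carries an analytic, geodesically complete, Ricci-flat metric of signature $(p,q)$ with holonomy algebra $\mathfrak{so}(p,q)$. If $B$ is orientable, its holonomy group is $SO_0(p,q)$.
\end{theorem}

\begin{proof}
We first construct the metric. Take $(x,A)$ from Lemma \ref{data}, with $(m,l)=(2n,2n)$ in case (i) and $(m,l)=(n+1,2)$ in case (ii). Put $d=n+l$ and $e=m+l$. In both cases the hypotheses say that
$$r_-=p-(d+1)\geq0,\qquad r_+=q-(2e+d+3)\geq2 .$$
Let $r=r_-+r_+$ and $s=r+e+d+4$. The structure group has rank $m+2l+s$, and we split it as $T^m\times T^l\times T^l\times T^s$. On $M_1=M/T^s$ we take the analytic metric $g_1$ provided by Lemma \ref{span}. It has signature $(d,e)$, and its Ricci tensor is an analytic tensor $\sigma$ on $C$.

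Choose an analytic function $w$ on $C$ with a non-degenerate critical point at the image of each $z_i$. For instance, embed $C$ analytically in a Euclidean space and take the product of the squared distances to the distinct images. Choose non-zero numbers $a_1=1,a_2,\dots,a_r$ with sum zero, and signs $\varepsilon_1,\dots,\varepsilon_r$ of which exactly $r_-$ are negative.

The sum of $TC\cong TB\oplus\R^l$ and the normal bundle of $x$ is trivial of rank $e>d$, so $C$ immerses in $\R^e$. Apply Lemma \ref{fibre} to $\tau=\sigma-(\sum a_i^2)\,dw^2$, and set
$$G=\mathrm{diag}\big(\varepsilon_1\exp(2a_1w),\dots,\varepsilon_r\exp(2a_rw)\big)\oplus G_0 .$$
Then $\det G=\pm1$ and $E(G)=\sigma$. Let $\theta$ be the $T^s$-component of any connection on $M\to B$. The metric
$$g_\theta=g_1+\la\theta,G\theta\ra$$
has signature $(p,q)$. By Propositions \ref{reduction} and \ref{complete}, it is Ricci-flat and complete.

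We now compute the holonomy. Suppose first that $\theta$ is smooth and flat over $U$. Then the preimage of $U$ in $M$ is $O\times T^s$, with $\theta=dt$. Let $G'$ be $G$ with its first row and column deleted. It is full, because $w$ is not constant. Over $U$ the metric is a warped product
$$g_\theta=g'+\varepsilon_1f^2dt_1^2,\qquad f=\exp w,$$
where $g'=g_1+\la dt',G'dt'\ra$ is a metric on $M'=O\times T^{s-1}$. We view $M'$ as the totally geodesic hypersurface $t_1=0$. Its unit normal $V=f^{-1}\partial_{t_1}$ is parallel along it. Hence
$$D_z=\{v\in T_zM' : v\wedge V\in\mathfrak{hol}_z\}$$
defines a parallel distribution on $M'$, invariant under $T^{s-1}$. We claim that $D=TM'$.

The curvature of a warped product with one-dimensional fibre satisfies
$$R(v,V)=\pm f^{-1}(\nabla_v\nabla f)\wedge V,\qquad v\in TM',$$
see \cite[Proposition 7.42]{ON}. So $D$ contains the image of the Hessian of $f$. At $(z_i,0)$ we have $df=0$, and the Hessian is the pullback of a non-degenerate bilinear form on a tangent space of $C$. Its image is therefore $N_{z_i}$. The submanifold $O\times\{0\}$ is totally geodesic, being a component of the fixed set of $t\mapsto-t$. Lemma \ref{span} now shows that $D$ contains $TO$ at $(o,0)$. By parallel transport and invariance, it contains $TO$ at every point of $M'$.

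The parallel distribution $D^\perp\subset TM'$ is thus tangent to $T^{s-1}$. For $c\in\R^{s-1}$ let $\partial_c$ be the corresponding fundamental field. If $v$ is a vector field on $O$, the Koszul formula gives
\begin{equation}\label{koszul}
\nabla_{\partial_c}v=\nabla_v\partial_c=\tfrac12\,\partial_{(G')^{-1}dG'(v)c}.
\end{equation}
The left-hand side lies in $D$. Consequently, if $\partial_{c'}\in D^\perp$ at a point, then $\la c',dG'(v)c\ra=0$ for all $v$ and $c$, that is, $(dG')c'=0$ at that point. By \eqref{koszul}, a parallel section $\partial_{c'}$ of $D^\perp$ along a curve in $O$ therefore satisfies
$$\dot c'=-\tfrac12(G')^{-1}\dot G'c'=0 .$$
So a vector $c'$ with $\partial_{c'}\in D^\perp$ at $(o,0)$ has this property along all of $O$, and $G'c'$ is constant on $O$. By analyticity $G'c'$ is constant on $C$. Since $G'$ is full, $c'=0$. This proves the claim.

The elements $v\wedge V$, with $v\perp V$, generate the orthogonal Lie algebra, because $[v\wedge V,v'\wedge V]=\pm\, v\wedge v'$. Hence $\mathfrak{hol}=\mathfrak{so}(p,q)$. This condition is open, so it still holds when $\theta$ is replaced by a nearby analytic connection. The resulting metric $g_\theta$ is analytic, and it is Ricci-flat and complete, as these properties hold for every $\theta$.

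Finally, suppose that $B$ is orientable. The negative eigenspaces of $G$ form a trivial bundle, spanned by constant vectors and the vector $u$ from the proof of Lemma \ref{fibre}. The positive eigenspaces then form an orientable bundle. Together with Proposition \ref{first}, this shows that $g_\theta$ is space and time orientable. Its holonomy group is thus contained in $SO_0(p,q)$, and so equal to it.
\end{proof}

Theorem \ref{main} makes no assumption on the Euler classes of the bundle. We use this to prescribe the homotopy type of the total space. Recall that a map is $(j+1)$-connected if it induces isomorphisms on $\pi_i$ for $i\leq j$ and a surjection on $\pi_{j+1}$.

\begin{theorem}\label{topology}
Let $X$ be a finite connected CW complex, and let $j\geq1$, $p\geq2j+5$ and $q\geq6j+19$. There are closed manifolds $M$, of infinitely many homotopy types, which admit a $(j+1)$-connected map $M\to X$ and an analytic, geodesically complete, Ricci-flat metric with holonomy group $SO_0(p,q)$.

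In particular, for all $p\geq7$ and $q\geq25$, every finitely presented group is the fundamental group of a closed manifold with such a metric.
\end{theorem}

\begin{proof}
Put $n=2j+2$ and $k=p+q-n$. The $(j+1)$-skeleton of $X\times BT^k=X\times(\CP^\infty)^k$ is homotopy equivalent to a finite simplicial complex $K$ of dimension at most $j+1$. Embed $K$ in $\R^{2j+3}$, and let $B$ be the boundary of a smooth regular neighbourhood. Since $K$ has codimension at least $j+2$, general position shows that the retraction $B\to K$ is $(j+1)$-connected. We obtain a $(j+1)$-connected map
$$B\to X\times BT^k .$$
Let $M\to B$ be the pullback of the principal bundle $X\times ET^k\to X\times BT^k$. The induced map $M\to X\times ET^k\simeq X$ has the same homotopy fibre, so it is $(j+1)$-connected too.

The hypersurface $B\subset\R^{n+1}$ is connected and stably parallelizable, and we have $p\geq n+3$ and $q\geq3n+13$. Theorem \ref{main}(ii) gives the metric. If we apply the construction to the wedge of $X$ with many copies of $S^{j+1}$ and then collapse these spheres, we get examples with $b_{j+1}(M)$ arbitrarily large. For the last statement, take $j=1$ and let $X$ be a presentation complex.
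\end{proof}

\begin{example}
Let $B$ be the connected sum of $14$ copies of $S^2\times S^2$, and let $M$ be the $T^{28}$-bundle whose Euler classes form a basis of $H^2(B;\Z)$. Then $M$ is a closed $2$-connected manifold of dimension $32$ with a Ricci-flat metric of holonomy $SO_0(7,25)$. Taking $X$ to be a point in Theorem \ref{topology} gives $j$-connected examples for every $j$.
\end{example}

\begin{example}
Let $X$ be obtained from $S^2\vee S^2$ by attaching a $5$-cell along the Whitehead product $[\iota_1,[\iota_1,\iota_2]]$. The classes $\alpha_1,\alpha_2$ dual to the two spheres have a non-zero Massey product $\la\alpha_1,\alpha_1,\alpha_2\ra\in H^5(X;\mathbb Q)$, see \cite{UM}. It has no indeterminacy, because $H^3(X)=0$. For $j=5$ the map $M\to X$ induces isomorphisms in cohomology up to degree $5$. Hence $M$ is simply connected and not formal.
\end{example}

\begin{example}
Let $B$ be the connected sum of $59$ copies of $\CP^2$, and let $M$ be the $T^{58}$-bundle whose Euler classes are the first $58$ standard generators of $H^2(B;\Z)$. Then $M$ is simply connected. Its class $w_2$ is the pullback of the last generator modulo $2$, which is not zero. By Theorem \ref{main}(i), this manifold without spin structure has a Ricci-flat metric with holonomy $SO_0(13,49)$.
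\end{example}

\begin{remark}
The mechanism can be seen in a case where no immersion theorem is needed. Let $e^1,e^2,e^3$ be a left-invariant orthonormal coframe of the unit sphere $S^3$, and let $g_1=2\sum e^i\,dy_i$ on $S^3\times T^3$. The Ricci tensor of this left-invariant metric is $-\frac12$ times the Killing form, that is, $4\sum(e^i)^2$. Let $(w_1,\dots,w_5)$ map $S^3$ homothetically onto a sphere of radius $2$ in the hyperplane $\sum w_i=0$. By Proposition \ref{reduction}, $g_1+\sum\exp(2w_i)\,dt_i^2$ is a Ricci-flat metric on $S^3\times T^8$. Here $N$ is parallel, so the holonomy is not full.
\end{remark}

\begin{remark}
Changing the sign of the metric exchanges $p$ and $q$. We do not claim that the numerical bounds are optimal.

The method does not give simply connected examples with holonomy $SU(p,q)$ or $G^*_{2(2)}$. Indeed, a free circle action on a closed simply connected manifold preserves no symplectic form, since its Hamiltonian would have a critical point. In dimension $7$, a closed simply connected coisotropic torus bundle would have a simply connected base of dimension at most $3$ with $b_2\geq4$, which is impossible. We do not know whether a closed manifold with holonomy $G^*_{2(2)}$ can be simply connected.
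\end{remark}

\section*{Appendix}

We prove the statement used in Lemma \ref{span}. Assume that $d\eta$, $d\xi$ and $d\zeta$ vanish on $O$. For $v\in TU$ write $A'=dA(v)$ and $Q'=dQ(v)$. Differentiating $Q^2=Q$ and $AP=0$ gives
$$PQ'P=0,\qquad QQ'P=QQ',\qquad A'P=AQ' .$$
For constant $b$, formula \eqref{flat} yields
$$i_v\,dW_b^\flat=\la Q'b,\xi-\zeta\ra,\qquad i_v\,dZ_b^\flat=\la A'b,\eta\ra-\la Q'b,\xi\ra .$$
By \eqref{killing} and \eqref{sharp}, we have modulo $N$
\begin{align*}
2\nabla_vW_b&\equiv W_{QQ'b}+Z_{PQ'b},\\
2\nabla_vZ_b&\equiv (A'b)^\top+Z_{A^TA'b}-W_{QQ'b}-Z_{PQ'b}.
\end{align*}
Let $\mathcal D$ be a parallel distribution on $O$ containing $N$. We use regularity in four steps, with all congruences taken modulo $\mathcal D$.
\begin{enumerate}
\item The field $W_{Pb}$ lies in $\mathcal D$, and
$$\nabla_vW_{Pb}\equiv-W_{Q'b}+\tfrac12W_{QQ'b}\equiv-\tfrac12W_{QQ'b}.$$
By (a), $\mathcal D$ contains every $W_{Qb}$, and hence every $W_b$.
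\item Now $\nabla_vW_b\equiv\frac12Z_{PQ'b}$. By (a), $\mathcal D$ contains every $Z_{Pb}$.
\item The vector $A'Pb=AQ'b$ is normal and $A^TA'P=QQ'$, so
$$\nabla_vZ_{Pb}\equiv-Z_{Q'b}+\tfrac12Z_{QQ'b}\equiv-\tfrac12Z_{QQ'b}.$$
By (a), $\mathcal D$ contains every $Z_b$.
\item Finally $\nabla_vZ_b\equiv\frac12(A'b)^\top$. By (b), $\mathcal D$ contains all horizontal vectors.
\end{enumerate}
Since $N$ contains every $Y_a$, we conclude that $\mathcal D=TO$.

\end{document}
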